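\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\pr}{\mathfrak p}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\qed}{\hfill$\square$\par\medbreak}
\title{Maximal regularity for the Stokes system with a degenerate stratified viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove maximal regularity in $L^p$, $1<p<\infty$, for the system
$$D_tU-\dv(2\mu(y)\D U)+\nabla\pr=F,\qquad \dv U=0$$
in a half-space, a layer or the whole space, for every monotone viscosity $\mu$. The viscosity may vanish or blow up at any rate, and the constants do not depend on it. For $\mu=y^\alpha$, $\alpha\ge0$, the second order estimates for velocity and pressure hold exactly when $\alpha<3-1/p$. For an oscillating $\mu$, maximal regularity can fail for all $p\ne2$.
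\end{abstract}

\section{Introduction}
Our subject is the $L^p$ theory of the Stokes system
\begin{equation}\label{stokes}
D_tU-\dv\big(2\mu(y)\D U\big)+\nabla\pr=F,\qquad \dv U=0
\end{equation}
in $(0,\infty)\times\Omega$, where $\Omega=\{(x,y):x\in\R^N,\ y\in J\}$, $N\ge1$, and $J$ is an open interval, bounded or not. Here $\D U$ is the symmetric part of $\nabla U$. Dirichlet conditions are imposed in the variational sense of Section 3.

The viscosity is a positive Borel function such that $\mu$ and $1/\mu$ are bounded on compact subsets of $J$. No bound is required at the ends of $J$. The structural assumption is that, for some $K\ge1$,
\begin{equation}\label{H}
\mu(y)\le K\max\{\mu(a),\mu(b)\},\qquad a,b\in J,\quad a\le y\le b .
\end{equation}
This holds if $\mu$ is comparable to a monotone function, or to one which first decreases and then increases. Examples on the half-line are $y^\alpha$ with $\alpha\in\R$, $e^{\pm y}$, $e^{-1/y}$, and any stack of fluids ordered by their viscosities.

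For constant $\mu$, analyticity and maximal regularity are classical \cite{Sol,McC,DHP}. They are also known for continuous uniformly elliptic coefficients \cite{BP,AT} and for two fluids separated by an interface \cite{PS}.

For measurable uniformly elliptic coefficients, Dong and Kim \cite{DK} proved stationary gradient estimates for all $p$ when the coefficients are rough in one direction only. Tolksdorf \cite{Tol} proved maximal regularity in the whole space, with no structural assumption, for $|1/p-1/2|<1/(N+1)$. In all these results the constants depend on $\sup\mu/\inf\mu$.

The degenerate profile $\mu=y$ is the eddy viscosity of Prandtl's logarithmic layer. Fluid models whose coefficients vanish like a power of the distance from the wall have been studied by variational methods, see \cite{RR,ABLN}. Power weights placed in the norm, with a constant viscosity, are treated in \cite{Hei}. We know of no resolvent estimate for \eqref{stokes} with $p\ne2$ and a degenerate viscosity, even for $\mu=y$.

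Scalar equations are much better understood. The operator $\dv(\mu\nabla)$ has maximal regularity for every $\mu$, because its semigroup is symmetric and sub-Markovian \cite{Lam}. For power degeneracies there are also precise weighted estimates \cite{MNS,DPT}. The Stokes semigroup, however, is not sub-Markovian.

\medskip
We show that, under \eqref{H}, the Stokes operator $A$ generates a bounded analytic semigroup in $L^p_\sigma$. Moreover the solution of $D_tU+AU=F$, $U(0)=0$, satisfies
\begin{equation}\label{MR}
\|D_tU\|_{L^q(0,\infty;L^p)}+\|AU\|_{L^q(0,\infty;L^p)}\le C(N,p,q,K)\|F\|_{L^q(0,\infty;L^p)}
\end{equation}
for all $1<p,q<\infty$ (Theorem \ref{main}). In particular one constant serves for all monotone viscosities and all intervals. When $\mu$ is comparable to $y^\alpha$, $\alpha\ge0$, we prove that $\|AU\|_p$ controls $\|\mu\nabla_x\nabla U\|_p+\|\nabla_x\pr\|_p$ if and only if $\alpha<3-1/p$ (Theorem \ref{power}).

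A Fourier transform in $x$ reduces \eqref{MR} to square function estimates for ordinary differential operators in $y$, and these follow from pointwise bounds. This scheme is used for scalar degenerate operators in \cite{MNS}. Here the one dimensional operator has order four, and neither a formula for its kernel nor a maximum principle is available. We regard it as a second order equation for the tangential velocity, forced by the normal stress. Energy estimates control the normal stress except for one number, its value at the point where $\mu$ is smallest. A Hardy inequality adapted to $\mu$ shows that the effect of this number is dominated by the kernel $(|y|+|z|)^{-1}$.

\medskip
A restriction such as \eqref{H} cannot be dispensed with. In Theorem \ref{counter} we construct a viscosity, with alternating soft and stiff layers, for which maximal regularity fails for every $p\neq2$. We do not claim that \eqref{H} is necessary. Curved boundaries, and layers in which $\mu$ vanishes on both walls, are not treated.

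Section 2 collects the tools from harmonic analysis, and Section 3 computes the symbol of the resolvent. Section 4 contains the pointwise estimate, from which \eqref{MR} is deduced in Section 5. Power laws are studied in Section 6 and the counterexample is in Section 7.

\bigskip
\noindent\textbf{Notation.} We put $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$, and always $1<p<\infty$. A prime is a derivative in $y$ and a hat is the Fourier transform in $x$. A \emph{bump} on an interval of length one is a translate of a fixed nonnegative function in $C_c^\infty(0,1)$ with integral $1$.

\section{Square functions and multipliers}
A family $\mathcal S$ of operators between $L^p$ spaces is $\mathcal R$-bounded if
\begin{equation}\label{SF}
\Big\|\Big(\sum_j|S_jF_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_p
\end{equation}
for all finite choices of $S_j\in\mathcal S$ and $F_j$. We call the best $C$ its $\mathcal R$-bound. For the next theorem see \cite{Weis}, \cite[Theorems 1.11 and 5.2]{KW} and \cite[Theorem 4.3.9]{PS}.

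\begin{teo}\label{tools}
(i) Let $X$ be a closed subspace of an $L^p$ space and $A$ a densely defined operator in $X$. If $\{\lambda(\lambda+A)^{-1}:\lambda\in\Sigma_\theta\}$ is $\mathcal R$-bounded for some $\theta>\pi/2$, then $A$ has maximal $L^q$ regularity on $(0,\infty)$ for $1<q<\infty$. Conversely, maximal regularity on a bounded time interval implies that $\{\lambda(\lambda+A)^{-1}:\lambda\ge\lambda_0\}$ is $\mathcal R$-bounded for some $\lambda_0$.

(ii) Let $\mathcal M\subset C^N(\R^N\setminus\{0\};B(L^p(J)))$. If the operators $|\xi|^{|\nu|}D^\nu\mathsf m(\xi)$, with $\mathsf m\in\mathcal M$, $\xi\neq0$, $|\nu|\le N$, form an $\mathcal R$-bounded set, then the Fourier multipliers with symbols in $\mathcal M$ form an $\mathcal R$-bounded set in $L^p(\R^N\times J)$.

In both sufficient conditions the resulting constant depends only on the exponents, $N$ and the given $\mathcal R$-bound.
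\end{teo}

We apply (ii), entry by entry, to symbols $\sigma(\xi/|\xi|)S(|\xi|)$. Here $\sigma$ is a fixed smooth function and $S$ runs through a family of holomorphic functions on a sector $\Sigma_\delta$ whose values form an $\mathcal R$-bounded set. The condition on the derivatives then follows from Cauchy's formula.

Let $M$ be the uncentred maximal operator on $\R$, and put
$$\mathcal H_\beta w(y)=\int_\R|z|^{-\beta}(|y|+|z|)^{\beta-1}w(z)\,dz .$$
The kernel is homogeneous of degree $-1$. By Minkowski's inequality $\mathcal H_\beta$ is bounded in $L^p$ for $0\le\beta<1-1/p$.

\begin{lem}\label{dom}
Let $\mathcal S$ be a family of bounded operators in $L^2(\R;\C^d)$, each equal to its transpose. Suppose that for every $S\in\mathcal S$ there is an operator $T$ with nonnegative symmetric kernel such that
$$|SF|^2\le T(|F|^2),\qquad Tw\le C_0(Mw+\mathcal H_0w)\quad(w\ge0).$$
Then $\mathcal S$ is $\mathcal R$-bounded in $L^p$, with a bound depending only on $p$ and $C_0$.
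\end{lem}
\pf If $p>2$ and $0\le w\in L^{(p/2)'}$, then
$$\int\sum_j|S_jF_j|^2w\le C_0\int\sum_j|F_j|^2(Mw+\mathcal H_0w).$$
H\"older's inequality gives \eqref{SF}. The case $p<2$ follows by duality, and $p=2$ by interpolation. \qed

For the negative results we use a form of the necessary condition of Cl\'ement and Pr\"uss \cite{CP}.

\begin{lem}\label{nec}
Let $T_1,\dots,T_m$ be Fourier multipliers in $x$, with symbols $\mathsf m_j$, which satisfy \eqref{SF} in $L^p(\R^N\times J)$. If $\xi_j$ is a Lebesgue point of $\langle\mathsf m_j(\cdot)f_j,g_j\rangle$ for each $j$, then
$$\Big|\sum_j\langle\mathsf m_j(\xi_j)f_j,g_j\rangle\Big|\le C_{N,p}\,C\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_{p'}.$$
\end{lem}
\pf Fix $\eta\ne0$ with $\hat\eta\in C_c^\infty$. Put $F_j=e^{i\xi_j\cdot x}\eta(\varepsilon x)f_j(y)$ and define $G_j$ from $g_j$ in the same way. By Plancherel's theorem $\varepsilon^N\langle T_jF_j,G_j\rangle$ tends to $\|\eta\|_2^2\langle\mathsf m_j(\xi_j)f_j,g_j\rangle$ as $\varepsilon\to0$. Now use H\"older's inequality and \eqref{SF}. \qed

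\section{The Stokes operator and its symbol}
Assumption \eqref{H} is not used in this section. Let $L^p_\sigma$ consist of the fields in $L^p(\Omega;\C^{N+1})$ whose extension by zero is divergence free. For our domains the solenoidal fields of class $C_c^\infty(\Omega)$ are dense in $L^p_\sigma$, and the orthogonal projection $\mathbb P$ onto $L^2_\sigma$ is bounded in $L^p$, see \cite[Chapter III]{Gal} and \cite{Far}.

For a compact interval $I\subset J$, let $V_I$ be the space of solenoidal fields in $H^1(\R^{N+1})$ which vanish for $y\notin I$. The form
$$\mathfrak a(U,\Phi)=2\int_\Omega\mu\,\D U:\overline{\D\Phi},\qquad U,\Phi\in\bigcup_IV_I,$$
is closable in $L^2_\sigma$. The Stokes operator $A$ is the nonnegative self-adjoint operator defined by its closure. We put $R(\lambda)=(\lambda+A)^{-1}\mathbb P$.

Consider the symmetric bilinear forms
\begin{align*}
b_{\lambda,k}(\psi,\phi)&=\int_J\lambda(\psi'\phi'+k^2\psi\phi)+\mu\big[(\psi''+k^2\psi)(\phi''+k^2\phi)+4k^2\psi'\phi'\big],\\
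b^\perp_{\lambda,k}(w,\phi)&=\int_J\mu w'\phi'+(\lambda+k^2\mu)w\phi .
\end{align*}
For $k>0$ let $W$ and $W^\perp$ be the completions of $C_c^\infty(J)$ in the energy norms of $b_{1,k}$ and $b^\perp_{1,k}$. If $\Rp\lambda>0$ and $f,g,f^\perp\in L^2(J)$, there are unique $\psi\in W$ and $w\in W^\perp$ with
\begin{equation}\label{weak}
b_{\lambda,k}(\psi,\phi)=\int_J(f\phi'+kg\phi),\qquad b^\perp_{\lambda,k}(w,\phi)=\int_Jf^\perp\phi
\end{equation}
for all $\phi$ in the respective spaces. We set
$$S(\lambda,k)(f,g)=\lambda(\psi',k\psi),\qquad S^\perp(\lambda,k)f^\perp=\lambda w .$$
Both operators coincide with their transposes.

\begin{prop}\label{symbol}
Let $\Rp\lambda>0$, $F\in L^2$ and $U=R(\lambda)F$. Put $k=|\xi|$, $\tau=\xi/k$, and write $\hat F(\xi,\cdot)=(if\tau+f^\perp,g)$ with $f^\perp\cdot\tau=0$. Then, for a.e.\ $\xi$,
\begin{equation}\label{Uhat}
\hat U(\xi,\cdot)=(i\psi'\tau+w,\ k\psi),
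\end{equation}
where $\psi$ and the components of $w$ solve \eqref{weak}.
\end{prop}
\pf The transform of a field of $V_I$ has the form \eqref{Uhat}, with $\psi\in H^2_0(I)$, $w\in H^1_0(I)$ and $w\cdot\tau=0$. For such a field
$$2|\widehat{\D U}|^2=|\psi''+k^2\psi|^2+4k^2|\psi'|^2+|w'|^2+k^2|w|^2 .$$
Plancherel's theorem gives the assertion for the problems posed in $V_I$, $H_0^2(I)$ and $H^1_0(I)$. These are Galerkin approximations, so they converge as $I$ increases to $J$. The symbols are bounded in $L^2(J)$ by $1/\Rp\lambda$, and dominated convergence completes the proof. \qed

Given a solution $\psi$ of \eqref{weak}, define $s$ and $n$ by the first two of the identities
\begin{equation}\label{ode}
s=\mu(\psi''+k^2\psi),\qquad -s'+(\lambda+4k^2\mu)\psi'=f+n,\qquad n'=k^2(s+\lambda\psi)-kg .
\end{equation}
The third is then \eqref{weak} for $\phi\in C_c^\infty(J)$. It follows that $n,s\in H^1_{loc}(J)$. The function $is$ is the shear stress, and $n/k$ is the normal stress.

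The problem is invariant, for every $\varrho>0$, under the substitution
\begin{equation}\label{scale}
\tilde y=|k|y,\quad \tilde k=k/|k|,\quad\tilde\lambda=\varrho\lambda,\quad\tilde\mu(\tilde y)=\varrho|k|^2\mu(y),\quad\tilde\psi(\tilde y)=\varrho^{-1}|k|\psi(y).
\end{equation}
The data and $n$ are merely dilated, and $S$, $S^\perp$ are conjugated by the dilation. This remains true for the complex values of $k$ considered next.

\section{One dimensional estimates}
We assume \eqref{H} and fix $0<\theta<\pi/2$. Unless otherwise stated, constants in this section depend only on $K$ and $\theta$.

Call a viscosity on $\R$ \emph{regular, with centre $y_0$}, if it is bounded, has bounded inverse, and
\begin{equation}\label{reg}
\mu(z)\le2K\mu(y)\quad\text{whenever $z$ lies between $y_0$ and $y$.}
\end{equation}
Let $I\subset J$ be a compact interval and $j\ge\sup_I\mu$. The function $\mu_{I,j}$ equal to $\mu$ on $I$ and to $j$ elsewhere is regular: by \eqref{H}, any $y_0\in I$ with $\mu(y_0)\le2\inf_I\mu$ is a centre.

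\subsection{Coercivity}
For $|k|=1$ we use the energy density and the weights
$$\E_\lambda[\psi]=\mu|\psi''|^2+(|\lambda|+\mu)(|\psi'|^2+|\psi|^2),\qquad \omega_t(z)=e^{-\gamma\sqrt{1+(z-t)^2}}.$$

\begin{lem}\label{coer}
There are $c,\gamma>0$ and $0<\delta<\pi/6$ such that
$$\Rp b_{\lambda,k}(\psi,\omega^2\bar\psi)\ge c\int\omega^2\E_\lambda[\psi],\qquad\psi\in W,$$
whenever $\lambda\in\Sigma_\theta$, $k\in\Sigma_\delta$, $|k|=1$, and $\omega=1$ or $\omega=\omega_t$. The same holds for regular viscosities.
\end{lem}
\pf By density we may take $\psi\in C_c^\infty$. We may then suppose $\mu$ regular with centre $0$. Let $y\ge0$ and let $\chi$ be a bump on $(y,y+1)$. Since
\begin{equation}\label{bump}
k^2\int\psi\chi=\int(\psi''+k^2\psi)\chi+\int\psi'\chi',
\end{equation}
we have $|\psi(y)|^2\le C\int_y^{y+1}(|\psi''+\psi|^2+|\psi'|^2)$. Multiply by $\mu(y)$, use \eqref{reg} and integrate. For $y<0$ use $(y-1,y)$. This gives the Korn inequality
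$$\int\mu|\psi|^2\le C\int\mu(|\psi''+\psi|^2+|\psi'|^2),$$
and with it the claim for $k=1$, $\omega=1$.

Replacing $1$ by $k$ changes the form by at most $C|k-1|\int\E_\lambda[\psi]$. This determines $\delta$. Finally $|\omega_t'|+|\omega_t''|\le C\gamma\omega_t$ for $\gamma\le1$. By the Leibniz rule both differences
$$b_{\lambda,k}(\psi,\omega_t^2\bar\psi)-b_{\lambda,k}(\omega_t\psi,\omega_t\bar\psi),\qquad\int\E_\lambda[\omega_t\psi]-\int\omega_t^2\E_\lambda[\psi]$$
are bounded by $C\gamma\int\omega_t^2\E_\lambda[\psi]$. It suffices to take $\gamma$ small. \qed

The same statement holds for $b^\perp$, with density $\mu|w'|^2+(|\lambda|+\mu)|w|^2$, and needs no Korn inequality. By \eqref{scale}, the space $W$ does not depend on $k$. The Lax--Milgram lemma shows that $S(\lambda,k)$ and $S^\perp(\lambda,k)$ are defined for $k\in\Sigma_\delta$ and are holomorphic there. If $|k|=1$ and $\psi$ solves \eqref{weak} with $F=(f,g)$, then
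\begin{equation}\label{agmon}
\int\omega_t^2\E_\lambda[\psi]\le C\int\omega_t^2|F|(|\psi|+|\psi'|).
\end{equation}

\subsection{A scalar operator and a Hardy inequality}
Let $\mu$ be regular with centre $0$ and put $\kappa=\min\{\cos\theta,1/2\}$. Define
$$Lw=-(\mu w')'+\kappa(1+\mu)w,\qquad Q(w)=\int_\R\mu|w'|^2+\kappa(1+\mu)|w|^2 .$$
The operator $G=L^{-1}$ has a positive symmetric kernel, and $G1\le1/\kappa$ by the maximum principle. On each side of $y$ the function $\mu D_zG(y,z)$ is increasing and square integrable. Hence $G(y,\cdot)$ increases up to $y$ and decreases afterwards. Its level sets are therefore intervals containing $y$, and
\begin{equation}\label{GM}
Gw\le\kappa^{-1}Mw,\qquad(Gw)^2\le\kappa^{-1}G(w^2)\qquad(w\ge0).
\end{equation}
We shall use Kato's inequality: if $-(\mu w')'+\mathsf Vw=\varphi$, then $-(\mu|w|')'+(\Rp\mathsf V)|w|\le|\varphi|$ weakly.

Let $h\in H^1_0(-3,3)$ solve $Lh=1$. Then $0<h\le1/\kappa$ in $(-3,3)$. Put
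$$H=\int h=Q(h),\qquad d(y)=\min\{|y|,1\},\qquad\rho=\frac H{H+d}.$$
The number $H$ can be arbitrarily small, and the point of the next lemma is that $C$ does not depend on it.

\begin{lem}\label{hardy}
We have $h\le C\rho$ in $(-3,3)$, and $\int_\R|w|^2/\rho\le CQ(w)$ for all $w\in H^1(\R)$.
\end{lem}
\pf Let $0<y<3$; negative values are handled symmetrically. Sobolev's inequality on $(y,y+1)$ and \eqref{reg} give $\mu(y)|w(y)|^2\le CQ(w)$. Taking $w=G(y,\cdot)$ we find $\mu(y)G(y,y)\le C$. Since $h(y)\le6G(y,y)$, it follows that $(1+\mu(y))h(y)\le C$.

On $[0,y]$ put $\sigma(z)=\int_0^z\mu^{-1}\big/\int_0^y\mu^{-1}$. By \eqref{reg}, $\sigma\ge(1+2K)^{-1}$ on $[y/2,y]$ and $L\sigma\le C(1+\mu(y))$. Thus $L(c\,h(y)\sigma)\le1=Lh$ for a suitable $0<c\le1$. The maximum principle gives $h\ge c\,h(y)\sigma$ on $[0,y]$. Integrating, we obtain
\begin{equation}\label{hH}
|y|h(y)\le CH .
\end{equation}
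Together with $h\le1/\kappa$, this proves the first assertion.

If $w$ has compact support in $(-3,3)$, testing $Lh=1$ with $|w|^2/h$ gives $\int|w|^2/h\le Q(w)$. For general $w$ we multiply by a fixed cut-off and use \eqref{hH}, obtaining $\int_{-2}^2d\,|w|^2\le CHQ(w)$. If $y\ge2$ and $\chi$ is a bump on $(0,1)$, then by the Cauchy--Schwarz inequality for $Q$
$$1=\Big(\int\chi\,Lh\Big)^2\le HQ(\chi)\le CH(1+\mu(y)).$$
The same bound holds for $y\le-2$. Hence $\int_\R d\,|w|^2\le CHQ(w)$, and we conclude because $1/\rho=1+d/H$. \qed

\subsection{The pointwise bound}
\begin{prop}\label{point}
Let $\mu$ be regular with centre $0$, and let $\lambda\in\Sigma_\theta$, $k\in\Sigma_\delta$ with $|\lambda|=|k|=1$. Then $|S^\perp(\lambda,k)f|\le G|f|$ and
$$|S(\lambda,k)F(y)|^2\le C\int_\R\Big(G(y,z)+e^{-2\gamma|y-z|}+\frac1{|y|+|z|}\Big)|F(z)|^2dz .$$
\end{prop}
\pf The bound for $S^\perp$ follows from Kato's inequality. Let $\psi$ solve \eqref{weak} and write $\E=\E_\lambda[\psi]$. Fix $y$ and put $E^2=\int_{y-5}^{y+5}(\E+|F|^2)$. By \eqref{agmon},
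\begin{equation}\label{Eloc}
E^2\le C\int e^{-2\gamma|y-z|}|F(z)|^2dz .
\end{equation}
Clearly $|\psi(y)|\le CE$, so we have to estimate $\psi'(y)$. From \eqref{ode},
\begin{equation}\label{sn}
|s|\le C(\mu\E)^{1/2},\qquad|n'|\le C(1+\mu)^{1/2}\E^{1/2}+|g| .
\end{equation}

\emph{Step 1: the normal stress up to a constant.} Suppose $y\ge2$ and let $\chi$ be a bump on $(y-2,y-1)$. If $|z-y|<1$, then $\mu\le2K\mu(z)$ on $(y-2,z)$. We estimate $\int n\chi$ by testing the second equation of \eqref{ode} with $\chi$, and $n(z)-\int n\chi$ by \eqref{sn}. This gives
$$|n(z)|\le C(1+\mu(z))^{1/2}E,\qquad|z-y|<1 .$$
The case $y\le-2$ is symmetric.

Suppose now $|y|<2$ and put $E_0^2=\int_{-3}^3\E\le E^2$. Integrating \eqref{sn} from $0$ and using \eqref{reg}, we get
\begin{equation}\label{osc}
|n(z)-n(0)|\le C(1+\mu(z))^{1/2}E_0+CE,\qquad|z|<3 .
\end{equation}
Set $n_*=|n(0)|$ if $|y|<2$ and $n_*=0$ otherwise. In all cases $|n|\le n_*+C(1+\mu)E$ on $(y-1,y+1)$.

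\emph{Step 2: comparison.} Let $\zeta(z)=\psi'(z)+k^2\int_y^z\psi$ and $\mathsf V=\lambda+4k^2\mu$. Then $\mu\zeta'=s$ and
\begin{equation}\label{zeta}
-(\mu\zeta')'+\mathsf V\zeta=f+n+k^2\mathsf V\int_y^z\psi .
\end{equation}
Since $\Rp\mathsf V\ge\kappa(1+\mu)$, Kato's inequality gives $L|\zeta|\le|f|+n_*+C(1+\mu)E$ on $(y-1,y+1)$. There are points $a\in(y-1,y)$ and $b\in(y,y+1)$ at which $|\zeta|\le2E$. On $(a,b)$ we compare $|\zeta|$ with $G|f|+n_*h+C'E$, for $C'$ large, and obtain
\begin{equation}\label{almost}
|\psi'(y)|=|\zeta(y)|\le G|f|(y)+n_*h(y)+C'E .
\end{equation}
In view of \eqref{GM} and \eqref{Eloc}, only the middle term remains, and only for $|y|<2$.

\emph{Step 3: the value $n(0)$.} Test the second equation of \eqref{ode} with $h$:
$$n(0)H=\int\big(sh'+\mathsf V\psi'h\big)-\int fh-\int(n-n(0))h .$$
By \eqref{sn}, \eqref{osc} and $Q(h)=H$,
\begin{equation}\label{n0}
|n(0)|\le CH^{-1/2}E_0+H^{-1/2}\Big(\int h|f|^2\Big)^{1/2}+CE .
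\end{equation}
Lemma \ref{hardy}, applied to $\omega_0\psi$ and to $\omega_0\psi'$, gives
$$\int\omega_0^2(|\psi|^2+|\psi'|^2)/\rho\le C\int\omega_0^2\E .$$
Inserting this in \eqref{agmon} by the Cauchy--Schwarz inequality, we get $E_0^2\le C\int\omega_0^2\rho|F|^2$. Since $h\le C\rho\le C$, inequality \eqref{n0} yields
$$|n(0)|^2h(y)^2\le CE^2+C\int\omega_0^2(z)\frac{\rho(y)\rho(z)}H|F(z)|^2dz .$$
Finally, for $|y|<2$,
$$\frac{\rho(y)\rho(z)}H\le\frac1{d(y)+d(z)}\le\frac{2(1+|z|)}{|y|+|z|},$$
and $(1+|z|)\omega_0^2(z)$ is bounded. \qed

\begin{cor}\label{R1d}
Assume \eqref{H}. The operators $S(\lambda,k)$ and $S^\perp(\lambda,k)$, with $\lambda\in\Sigma_\theta$ and $k\in\Sigma_\delta$, form $\mathcal R$-bounded families in $L^p(J)$. The bounds depend only on $p,K,\theta$.
\end{cor}
\pf Let first $\mu$ be regular, and translate its centre to $0$. The substitution \eqref{scale} with $\varrho=1/|\lambda|$ preserves \eqref{reg}, and $M$, $\mathcal H_0$ commute with dilations. By Proposition \ref{point} and \eqref{GM}, Lemma \ref{dom} applies.

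In general, extend the data by zero and let $\psi_j$ solve \eqref{weak} on $\R$ with viscosity $\mu_{I,j}$. By Lemma \ref{coer}, $\psi_j$ is bounded in $H^2(\R)$ and tends to $0$ outside $I$ as $j\to\infty$. Hence it converges weakly to the solution in $H^2_0(I)$. That solution converges to $\psi$ as $I$ increases to $J$. The same applies to $w$. Inequality \eqref{SF}, for data in $L^2\cap L^p$, is preserved by weak $L^2$ limits. \qed

Being bounded in $L^p$ and holomorphic in $L^2$, these operators are holomorphic in $k$ also as operators in $L^p$.

\section{Generation and maximal regularity}
\begin{teo}\label{main}
Assume \eqref{H} and let $\theta<\frac\pi2+\frac\pi{\max\{p,p'\}}$. Then $\{\lambda R(\lambda):\lambda\in\Sigma_\theta\}$ is $\mathcal R$-bounded in $L^p(\Omega)$, with a bound depending only on $N,p,K,\theta$. The Stokes semigroup extends to a bounded analytic semigroup in $L^p_\sigma$. If $-A_p$ is its generator, then $A_p$ satisfies \eqref{MR} for every $1<q<\infty$.
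\end{teo}
\pf By Proposition \ref{symbol}, each entry of the symbol of $\lambda R(\lambda)$ is a sum of products of a polynomial in $\xi/|\xi|$ and an entry of $S(\lambda,|\xi|)$ or $S^\perp(\lambda,|\xi|)$. Corollary \ref{R1d} and Theorem \ref{tools}(ii) give $\mathcal R$-boundedness in every $L^r$, $1<r<\infty$, on every sector $\Sigma_{\theta_0}$ with $\theta_0<\pi/2$. In $L^2$ it holds on every $\Sigma_{\theta_1}$ with $\theta_1<\pi$, by self-adjointness.

Let $2<p<r$ and $1/p=(1-\eta)/r+\eta/2$. Given finitely many $r_j>0$ and $t_j\in(-1,1)$, put
$$\lambda_j(z)=r_j\exp\big(it_j((1-z)\theta_0+z\theta_1)\big),\qquad0\le\Rp z\le1 .$$
The diagonal operator with entries $\lambda_j(z)R(\lambda_j(z))$ is holomorphic and bounded in $L^2(\ell^2)$ on the strip. It is bounded in $L^r(\ell^2)$ for $\Rp z=0$. Stein's interpolation theorem gives \eqref{SF} in $L^p$ on the sector of half-angle $(1-\eta)\theta_0+\eta\theta_1$. This angle tends to $\pi/2+\pi/p$ as $r\to\infty$, $\theta_0\to\pi/2$ and $\theta_1\to\pi$. The case $p<2$ follows from $R(\lambda)^*=R(\bar\lambda)$.

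The extensions of $R(\lambda)$ leave $L^p_\sigma$ invariant and satisfy the resolvent identity. For solenoidal $F\in C_c^\infty(\Omega)$ we have $\lambda R(\lambda)F\to F$ in $L^2$ as $\lambda\to+\infty$, with bounds in every $L^r$. So the convergence holds in $L^p$, and by density it holds for all $F\in L^p_\sigma$. Therefore $R(\lambda)=(\lambda+A_p)^{-1}$ on $L^p_\sigma$ for a densely defined operator $A_p$. Since $\theta$ may be taken larger than $\pi/2$, the operator $-A_p$ generates a bounded analytic semigroup. Theorem \ref{tools}(i) gives \eqref{MR}. \qed

\section{The viscosity $y^\alpha$}
Let $J=(0,\infty)$ and $K^{-1}y^\alpha\le\mu\le Ky^\alpha$ with $\alpha\ge0$, so that Theorem \ref{main} applies. The space $D(A_2)\cap D(A_p)$ is a core for $A_p$. For $U$ in this core the pressure is defined by $\nabla\pr=AU+\dv(2\mu\D U)$. Constants may now depend on $\alpha$, $p$ and $N$ as well.

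\begin{teo}\label{power}
The estimate
\begin{equation}\label{second}
\|\mu\nabla_x\nabla U\|_p+\|\nabla_x\pr\|_p\le C\|AU\|_p,\qquad U\in D(A_2)\cap D(A_p),
\end{equation}
holds if and only if $\alpha<3-1/p$.
\end{teo}
By the equation, \eqref{second} also controls the $y$-derivative of the traction $(2\mu\D U-\pr I)e_{N+1}$.

Take $\delta,\gamma$ from Lemma \ref{coer} with $\theta=\pi/4$. Let $\lambda>0$, $k\in\Sigma_\delta$, $|k|=1$, and let $\psi$ solve \eqref{weak}. Put
$$\tilde F=(\tilde f,\tilde g)=F-S(\lambda,k)F,\qquad Y=(y^\alpha\psi,\,y^\alpha\psi',\,s,\,n).$$
Then \eqref{ode} holds with $\lambda=0$ and data $\tilde F$. Since $y^\alpha$ is nondecreasing, we have $|Y(y)|\le C|Y(b)|+C\int_y^b(|Y|+|\tilde F|)$ for $y<b$. Gronwall's lemma gives
\begin{equation}\label{gron}
|Y(y)|\le C\int_{y+1}^{y+2}|Y|+C\int_y^{y+2}|\tilde F|,\qquad y>0 .
\end{equation}

\begin{lem}\label{kernel}
Let $\alpha<3$, $0\le\beta<1$ and $\beta>\alpha-2$. Then, uniformly in $\lambda$ and $k$,
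$$|Y(y)|\le C\int_0^\infty e^{-\gamma|y-z|/2}(1+z^{-\beta})|\tilde F(z)|\,dz .$$
The same bound holds for $(y^\alpha w,\mu w')$ in terms of $f^\perp-\lambda w$.
\end{lem}
\pf Put $t=y+1$. On $(t,t+1)$ we estimate $n$ with a bump, as in Step 1 of Proposition \ref{point}. Then \eqref{gron} becomes
\begin{equation}\label{Yl}
|Y(y)|\le Ct^{\alpha/2}\Big(\int_t^{t+1}\E_0[\psi]\Big)^{1/2}+C\int_y^{y+2}|\tilde F| .
\end{equation}
The square root equals $\ell(\psi)$ for a functional $\ell(\varphi)=\int_t^{t+1}\mu^{1/2}(\eta_0\varphi+\eta_1\varphi'+\eta_2\varphi'')$ with $\|\eta\|_2=1$. For $0<\varepsilon<1$ let $\phi\in W$ solve $b_{\varepsilon,k}(\phi,\cdot)=\ell$. Lemma \ref{coer} gives
$$\int\E_\varepsilon[\phi]\le C,\qquad\int\omega_z^2\E_\varepsilon[\phi]\le Ce^{-2\gamma|t-z|}.$$
We claim that
\begin{equation}\label{phi}
|\phi(z)|+|\phi'(z)|\le C(1+z)^{-\alpha/2}(1+z^{-\beta})e^{-\gamma|t-z|}.
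\end{equation}
For $z\ge1/2$ this is Sobolev's inequality.

On $(0,1)$ the function $\phi$ solves \eqref{ode} with $\lambda=\varepsilon$ and zero data. Denote its stresses by $s_\phi,n_\phi$ and put $E=e^{-\gamma t}$. Since $\alpha<3$ we have $\int_0^1z|\phi''|\le CE$, and so $\int_0^1|\phi'|+\sup_{(0,1)}|\phi|\le CE$. Also $\int_0^1|s_\phi|\le CE$. The equations now show, in turn, that $n_\phi$ and $s_\phi$ are bounded by $CE$ on $(0,1)$ and that $s_\phi(0)$ exists. If $\alpha\ge1$ then $s_\phi(0)=0$, because $|s_\phi|^2/\mu$ is integrable.

Let $\zeta=\phi'+k^2\int_0^z\phi$. As in \eqref{zeta}, Kato's inequality gives $(\mu|\zeta|')'\ge-CE$. Moreover $\big|\mu|\zeta|'\big|\le|s_\phi|$. Therefore
$$|\zeta|'\ge-\frac{|s_\phi(0)|+CEz}{\mu(z)}\quad\text{a.e. in }(0,1).$$
Integration from $z$ to $1/2$ gives $|\zeta(z)|\le CEz^{-\beta}$, which proves \eqref{phi}.

By symmetry of the form,
$$\ell(\psi)=b_{\varepsilon,k}(\psi,\phi)=\int(\tilde f\phi'+k\tilde g\phi)+\varepsilon\int(\psi'\phi'+k^2\psi\phi).$$
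The last term is $O(\sqrt\varepsilon)$. Insert \eqref{phi}, let $\varepsilon\to0$, and use \eqref{Yl} together with $t\le(1+z)(1+|y-z|)$. This proves the bound for $Y$.

For $w$ the argument is the same, with $n$ absent. In that case $s_\phi=\mu\phi'$ and $\zeta=\phi$, and the energy bounds $s_\phi'=(\varepsilon+k^2\mu)\phi$ in $L^1(0,1)$ directly. \qed

\noindent{\sc Proof of Theorem \ref{power}.} \emph{Sufficiency.} Choose $\beta<1-1/p$ in Lemma \ref{kernel}. The substitution \eqref{scale} with $\varrho=|k|^{\alpha-2}$ preserves the bounds on $\mu$. So for every $k\in\Sigma_\delta$ the quantities
\begin{equation}\label{list}
k^3\mu\psi,\quad k^2\mu\psi',\quad k\mu\psi'',\quad n,\quad k^2\mu w,\quad k\mu w'
\end{equation}
are dominated by an integral operator applied to $|\tilde F|$ or to $|f^\perp-\lambda w|$. Its kernel is
$$C|k|e^{-\gamma|k||y-z|/2}\big(1+|kz|^{-\beta}\big).$$
Separating $|kz|\ge1$ from $|kz|<1$, we see that this operator is at most $C(M+\mathcal H_\beta)$. The Fefferman--Stein inequality, the positivity of $\mathcal H_\beta$ and Corollary \ref{R1d} show that the maps from the data to \eqref{list} are $\mathcal R$-bounded in $L^p$. They are also holomorphic in $k$.

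Let $U=R(\lambda)F$. By \eqref{Uhat}, the transform of $\mu\nabla_x\nabla U$ is a combination of the terms \eqref{list} with coefficients polynomial in $\tau$. By \eqref{ode}, the $x$-components of $F-\lambda U+\dv(2\mu\D U)$ have transform $i\tau(2k^2\mu\psi'-n)$. For $F=(\lambda+A)U$ these components are $\nabla_x\pr$. Theorem \ref{tools}(ii) bounds the left side of \eqref{second} by $C\|(\lambda+A)U\|_p$, and we let $\lambda\to0$.

\emph{Necessity.} Suppose that \eqref{second} holds and $\alpha\ge3-1/p$. Apply it to $U=R(\lambda)F$, recalling that $\mathbb P$ and $\lambda R(\lambda)$ are uniformly bounded in $L^p$. Lemma \ref{nec} with $m=1$ gives $\|Y\|_p\le C\|F\|_p$ for $k=1$, $\lambda>0$ and $F\in L^2\cap L^p(0,\infty)$. By \eqref{gron} and Corollary \ref{R1d},
\begin{equation}\label{sup}
\sup_{(0,1]}|Y|\le C\|F\|_p .
\end{equation}

Take $F\in C_c^\infty(0,\infty)$ and write $\psi_\lambda,s_\lambda,n_\lambda$ for the solution. The energies $\int\E_\lambda[\psi_\lambda]$ stay bounded as $\lambda\to0$, so $\tilde F\to F$ in $L^2$. Along a subsequence $\psi_\lambda$ converges weakly in the energy norm of $\E_0$. The functions $s_\lambda,n_\lambda$ are bounded in $W^{1,p}(0,1)$, so we may assume that they converge uniformly. The limit $(\psi,s,n)$ has finite energy, solves \eqref{ode} with $\lambda=0$ and satisfies \eqref{sup}. As before $s(0)=0$.

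Let $\alpha<3$ and $F=(f,0)$ with $f\in C_c^\infty(0,1)$. The identity
$$\int_0^1(\psi''+\psi)\sin y\,dy=\psi'(1)\sin1-\psi(1)\cos1$$
holds in $C_c^\infty(0,\infty)$, and both sides are continuous in the energy norm. So it holds for our limit. Here $\psi''+\psi=s/\mu$, and \eqref{sup} gives $s(y)=-\int_0^yf+O(y\|f\|_p)$. Consequently
$$\Big|\int_0^1f(z)\int_z^1\frac{\sin y}{\mu(y)}\,dy\,dz\Big|\le C\|f\|_p .$$
This forces $z^{2-\alpha}\in L^{p'}(0,1)$, contrary to $\alpha\ge3-1/p$.

Let $\alpha\ge3$. By \eqref{sup} we have $\psi''=O(y^{-\alpha})$, hence $\mu\psi'=O(y)$ and $s=-n(0)y+o(y)$ near $0$. Since $|s|^2/\mu$ is integrable, $n(0)=0$. Thus $n_\lambda(0)\to0$ for every $F\in C_c^\infty$, and by \eqref{sup} for every $F\in L^2\cap L^p$. But $F=(-e^{-y},e^{-y})$ gives $\psi_\lambda=0$ and $n_\lambda=e^{-y}$ for all $\lambda$, a contradiction. \qed

\section{Oscillating viscosities}
In the following example a force acting in one soft layer drives a return flow in a fixed layer $I_0$. The layer which is coupled to $I_0$ can be selected by choosing $\lambda$ and $k$, and this is incompatible with \eqref{SF}.

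\begin{teo}\label{counter}
There is a positive step function $\mu$ on $(0,\infty)$, with jumps only at integers, such that $\{\lambda R(\lambda):\lambda\ge\lambda_0\}$ is not $\mathcal R$-bounded in $L^p$ for any $p\ne2$ and any $\lambda_0$. Hence, for $p\ne2$, the Stokes operator does not have maximal regularity in $L^p_\sigma$, even on a bounded time interval.
\end{teo}
\pf Fix an integer $m\ge1$ and $0<\varepsilon<1/2$. Let $I_i=(2i,2i+1)$ and $I_i'=(2i+1,2i+2)$. Define $\mu$ on the block $(-1,2m+2)$ by
$$\varepsilon^{2m}\mu=\begin{cases}\varepsilon^{2m}&\text{on }I_0,\\ \varepsilon^{2i}&\text{on }I_i,\quad1\le i\le m,\\ \varepsilon^{-4i-4}&\text{on }I_i',\quad0\le i\le m,\\ \varepsilon^{-4m-4}&\text{on }I'_{-1}.\end{cases}$$
The interval $J$ containing the block, and the values of $\mu$ elsewhere, are arbitrary. For $1\le j\le m$ take $\lambda_j=\varepsilon^{2j-1-2m}$ and $\varepsilon^j\le k\le2\varepsilon^j$. Define $\psi$ by $(\psi',k\psi)=S(\lambda_j,k)(1_{I_j},0)$. We claim that
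\begin{equation}\label{claim}
\int_{I_0}\psi'\to-\frac12\qquad\text{as }\varepsilon\to0,
\end{equation}
uniformly in all the arbitrary choices. It is enough to argue along an arbitrary sequence of such choices.

Put $\nu=\mu/\lambda_j$ and $B=(1,2j)$. Testing the equation with $\psi$ gives
\begin{equation}\label{en}
\int|\psi'|^2+k^2|\psi|^2+\nu\big(|\psi''+k^2\psi|^2+4k^2|\psi'|^2\big)\le1 .
\end{equation}
Our choice of parameters ensures that
\begin{gather*}
\nu\le\varepsilon\ \text{ on }I_0\cup I_j,\qquad \nu\ge\varepsilon^{-1}\ \text{ and }\ \nu k^6\le64\varepsilon\ \text{ on }B,\\
\nu k^2\ge\varepsilon^{-3}\ \text{ on }I'_{j-1},\qquad\nu k^6\ge\varepsilon^{-3}\ \text{ on }I'_{-1}\cup I'_j .
\end{gather*}
On $I'_{-1}$ and $I'_j$, the $L^2$ norms of $\psi'$ and $\psi''+k^2\psi$ are $O(\varepsilon^{3/2}k^2)$. By \eqref{bump}, $\psi\to0$ uniformly on these two intervals. Further, $\psi''\to0$ in $L^2(B)$ and $\psi'\to0$ in $L^2(I'_{j-1})$, so $\psi'\to0$ on $B$. Thus $\psi$ is bounded in $H^1(0,2j+1)$. Each weak limit $\psi_0$ vanishes at $0$ and at $2j+1$, and equals a constant $c$ on $B$.

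Let $\chi\in C_c^\infty(0,2j+1)$ equal $1$ on $B$, and test the equation with $\phi=\chi\cos ky$. On $B$ we have $\phi''+k^2\phi=0$ and $\phi'=O(k^2)$. Hence
$$\int\nu\big(|\phi''+k^2\phi|^2+4k^2|\phi'|^2\big)=O(\varepsilon).$$
By \eqref{en} the viscous term disappears in the limit, and $\int\psi_0'\chi'=\int_{I_j}\chi'=-1$. Letting $\chi'$ tend to $1_{I_0}-1_{I_j}$ in $L^2$, we find $2c=-1$. This proves \eqref{claim}.

For every $m$ choose $\varepsilon_m<1/(2m)$ so small that $\int_{I_0}\psi'\le-1/4$ in all the cases above. Place integer translates of the resulting blocks on disjoint subintervals of $(1,\infty)$, and put $\mu=1$ elsewhere.

Suppose the family were $\mathcal R$-bounded for some $p>2$. For large $m$, all the $\lambda_j$ of the $m$-th block exceed $\lambda_0$. In that block apply Lemma \ref{nec} with $f_j=1_{I_j}e_1$, $g_j=1_{I_0}e_1$ and $\xi_j=k_je_1$. The symbols are sums of smooth functions of $\xi/|\xi|$ times bounded functions of $|\xi|$. So almost every $k_j\in[\varepsilon_m^j,2\varepsilon_m^j]$ gives a Lebesgue point. We obtain
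$$\frac m4\le Cm^{1/p}m^{1/2},$$
which is false for large $m$. The case $p<2$ follows by duality. The last assertion follows from Theorem \ref{tools}(i) and the boundedness of $\mathbb P$ in $L^p$. \qed

\begin{thebibliography}{99}
\bibitem{AT} H. Abels, Y. Terasawa, On Stokes operators with variable viscosity in bounded and unbounded domains, Math. Ann. 344 (2009).
\bibitem{ABLN} C. Amrouche, L. C. Berselli, R. Lewandowski, D. D. Nguyen, Turbulent flows as generalized Kelvin--Voigt materials: modeling and analysis, Nonlinear Anal. 196 (2020).
\bibitem{BP} D. Bothe, J. Pr\"uss, $L_p$-theory for a class of non-Newtonian fluids, SIAM J. Math. Anal. 39 (2007).
\bibitem{CP} Ph. Cl\'ement, J. Pr\"uss, An operator-valued transference principle and maximal regularity on vector-valued $L_p$-spaces, in: Evolution Equations and Their Applications in Physical and Life Sciences, Dekker, 2001.
\bibitem{DHP} W. Desch, M. Hieber, J. Pr\"uss, $L^p$-theory of the Stokes equation in a half space, J. Evol. Equ. 1 (2001).
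\bibitem{DK} H. Dong, D. Kim, $L_q$-estimates for stationary Stokes system with coefficients measurable in one direction, Bull. Math. Sci. 9 (2019).
\bibitem{DPT} H. Dong, T. Phan, H. V. Tran, Degenerate linear parabolic equations in divergence form on the upper half space, Trans. Amer. Math. Soc. 376 (2023).
\bibitem{Far} R. Farwig, Weighted $L^q$-Helmholtz decompositions in infinite cylinders and in infinite layers, Adv. Differential Equations 8 (2003).
\bibitem{Gal} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.
\bibitem{Hei} E. S. Heidrich, The Stokes operator with power weights outside the Muckenhoupt class, arXiv:2606.31542.
\bibitem{KW} P. C. Kunstmann, L. Weis, Maximal $L_p$-regularity for parabolic equations, Fourier multiplier theorems and $H^\infty$-functional calculus, in: Lecture Notes in Math. 1855, Springer, 2004.
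\bibitem{Lam} D. Lamberton, \'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$, J. Funct. Anal. 72 (1987).
\bibitem{McC} M. McCracken, The resolvent problem for the Stokes equations on halfspace in $L_p$, SIAM J. Math. Anal. 12 (1981).
\bibitem{MNS} G. Metafune, L. Negro, C. Spina, A unified approach to degenerate problems in the half-space, arXiv preprint, 2022.
\bibitem{PS} J. Pr\"uss, G. Simonett, Moving Interfaces and Quasilinear Parabolic Evolution Equations, Birkh\"auser, 2016.
\bibitem{RR} J. Rappaz, J. Rochat, On non-linear Stokes problems with viscosity depending on the distance to the wall, C. R. Math. Acad. Sci. Paris 354 (2016).
\bibitem{Sol} V. A. Solonnikov, Estimates for solutions of nonstationary Navier--Stokes equations, J. Soviet Math. 8 (1977).
\bibitem{Tol} P. Tolksdorf, A non-local approach to the generalized Stokes operator with bounded measurable coefficients, arXiv preprint, 2020.
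\bibitem{Weis} L. Weis, Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity, Math. Ann. 319 (2001).
\end{thebibliography}
\end{document}
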